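# A short construction of the Faddeev type Green function on affine algebraic Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract**

G. M. Henkin constructed explicit solutions $f=\hat R\varphi$ and $u=R_\lambda f$ of the equations $\bar\partial f=\varphi$ and $(\partial+\lambda dz_1)u=f-\mathcal H_\lambda f$ on an affine algebraic curve, and composed them into a Faddeev type Green function. We give a short proof of this result. Both operators come from one differential of the third kind, written in closed form. The estimates come from one identity, obtained by patching exact local solutions. For curves of degree at least two, the two inequalities originally stated for $R_\lambda\hat R$ need corrections, one at the ramification points and one at infinity. We prove the corrected inequalities and show that the corrections are necessary.

## Introduction

The reconstruction of a plane conductivity from boundary measurements, due to R. Novikov [N] and A. Nachman [Na], rests on L. Faddeev's Green function [F] for the operator $\bar\partial(\partial+\lambda dz)$. G. Henkin [He] built such a function on an algebraic curve $V\subset\mathbb C^2$. It was applied to the inverse conductivity problem in [HM] and [HN].

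The construction in [He] solves a $\bar\partial$-equation on a tube around $V$, shrinks the tube, and corrects the limit by Hodge theory and Serre duality. The estimates use cutoffs depending on $\lambda$, with separate arguments for small and large $\lambda$. The later formulas of Henkin and P. Polyakov [HP], [P] also work in the ambient space. Here we stay on the curve and treat all $\lambda\ne0$ at once.

*Main result*

We keep the assumptions of [He]. The curve $V=\{P=0\}$ has degree $d$, and its closure $\tilde V\subset\mathbb CP^2$ is smooth. It meets the line at infinity transversally at $\infty_1,\dots,\infty_d$, where $1/z_1$ is a local coordinate. The zeros of $dz_1$ on $V$ are simple and form a set $\Sigma\subset\{|z_1|<r_0\}$. Put $V_0=V\cap\{|z_1|\le r_0\}$, and let $V_l$ be the component of $V\setminus V_0$ adjacent to $\infty_l$. Write
$$e_\lambda=e^{\lambda z_1-\bar\lambda\bar z_1},\qquad D_\lambda=\partial+\lambda dz_1=e_{-\lambda}\circ\partial\circ e_\lambda .$$
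Let $\rho(z)$ be the distance in $\tilde V$ from $z$ to $\Sigma$, with $\rho\equiv1$ if $d=1$.

For a $(1,1)$-form $\varphi\in L^{\tilde p}$, $2<\tilde p<\infty$, supported in $V_0$, we obtain explicit solutions $f=\hat R\varphi$ and $u=R_\lambda f$ of the two equations. Proposition 4 shows that
$$|u(z)|\le C\min\Big(\frac1{\sqrt{|\lambda|}},\frac1{|\lambda|\rho(z)}\Big)\|\varphi\|_{L^{\tilde p}},\tag{0.1}$$
$$\|\partial u\|_{L^\infty(V)}+\|\partial u\|_{L^{\tilde p}(V_0\cup V_1)}+\sum_{l=2}^d\|\partial(u-\gamma_le_{-\lambda})\|_{L^{\tilde p}(V_l)}\le C\|\varphi\|_{L^{\tilde p}},\tag{0.2}$$
where $\gamma_l$ is the limit of $e_\lambda u$ at $\infty_l$.

The inequalities stated in [He, Proposition 4] are
$$\|u\|_{L^\infty(V)}\le C\min(|\lambda|^{-1/2},|\lambda|^{-1})\|\varphi\|_{L^\infty},\qquad \|\partial u\|_{L^{\tilde p}(V)}\le C\|\varphi\|_{L^\infty}.\tag{0.3}$$
For $d=1$ they follow from (0.1) and (0.2). For $d\ge2$ we recover the first one on all of $V$ when $|\lambda|\le1$, and outside any fixed neighborhood of $\Sigma$ for all $\lambda$. We recover the second one after removing the waves $\gamma_le_{-\lambda}$.

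We do not prove (0.3) literally for $d\ge2$, because **both of its inequalities are then false**. Proposition 5 shows this for every bounded solution $f$ normalized at $\infty_1$, including the one chosen in [He]. The applications to the inverse problem described at the end of [He] are not considered here.

*Method and sources*

If $D_\lambda W=\theta$, then $D_\lambda(aW)=a\theta+W\partial a$. The error term is thus as small as $W$ itself, and it can be estimated without using any oscillation.

With $W=1/\lambda$ this is the integration by parts used in [Na] and [He]. Near a critical point of the phase it is usually combined with a shrinking cutoff, as in [GT]. We use instead an exact $W$ at the ramification points and another at infinity. The latter is the plane Faddeev function, in the exponential integral form of [BLMP]. The former is a variant of Dawson's integral; related functions occur in the asymptotic expansions of [KSZ]. The kernel of §1 is classical, and its algebraic expression is of Weierstrass type.

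## §1. The Cauchy kernel and a Cauchy–Pompeiu type formula

*Notation*

The norms $|\cdot|$ and $L^p(V)$ refer to the Euclidean metric. The norms $|\cdot|_\sim$ and $L^p(\tilde V)$, the distance $[z,\xi]$, and the area form $\mu$ refer to the Fubini–Study metric, scaled so that $\tilde V$ has area one. Constants $C,c>0$ depend only on $V$, $r_0$ and the exponents.

Put $\langle z\rangle=(1+|z|^2)^{1/2}$. For $1$-forms $\eta$ and $z\in V$, the coordinates $1/z_1$ give
$$|\eta|\asymp\langle z\rangle^{-2}|\eta|_\sim,\qquad [z,\infty_l]\ge\frac c{\langle z\rangle},\qquad [z,\infty_l]\le\frac C{\langle z\rangle}\ \text{ if }z\in V_0\cup V_l.\tag{1.1}$$

The holomorphic forms on $\tilde V$ are spanned by $z_1^jz_2^k\,dz_1/P_{z_2}$, $j+k\le d-3$. Choose a basis with $i\int\omega_j\wedge\bar\omega_k=\delta_{jk}$. For integrable forms $f$ of type $(1,0)$ and $\Phi$ of type $(0,1)$, put
$$\mathcal Hf=\sum_j\Big(i\int f\wedge\bar\omega_j\Big)\omega_j,\qquad \mathcal H\Phi=\overline{\mathcal H\bar\Phi}.$$

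We use two classical facts about compact Riemann surfaces.

* Every smooth $(0,1)$-form can be written $\Phi=\bar\partial w+\mathcal H\Phi$ with $w$ smooth [For, §19].
* The Laplacian has a real symmetric Green function $G$, with $\frac i{2\pi}\partial\bar\partial G(z,\cdot)=\delta_z-\mu$. It is smooth off the diagonal, and $G(z,\xi)-\log|t(z)-t(\xi)|^2$ is smooth for each local coordinate $t$ [L, Ch. II].

Define
$$K(z,\xi)=\frac1{2\pi i}\,\partial_\xi\big(G(z,\xi)-G(\infty_1,\xi)\big),\qquad R\Phi(z)=\int_{\xi}K(z,\xi)\wedge\Phi(\xi).$$
The equation for $G$ and Stokes' formula give
$$\bar\partial K(z,\cdot)=\delta_z-\delta_{\infty_1},\qquad \mathcal HK(z,\cdot)=0.\tag{1.2}$$
Since $|\partial_\xi G|_\sim\le C[z,\xi]^{-1}$ and $|\nabla_z\partial_\xi G|_\sim\le C[z,\xi]^{-2}$, we have
$$|K(z,\xi)|_\sim\le\frac C{[z,\xi]}+\frac C{[\infty_1,\xi]},\qquad |K(z,\xi)-K(\zeta,\xi)|_\sim\le\frac{C[z,\zeta]}{[z,\xi]\,[\zeta,\xi]}.\tag{1.3}$$
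For the second inequality, use the mean value theorem if $2[z,\zeta]<[\zeta,\xi]$, and the bound for $\partial_\xi G$ otherwise.

**Proposition 1.** *i) Let $\infty_1=(0:1:\alpha)$ and $\ell=\xi_2-z_2-\alpha(\xi_1-z_1)$. Let $Q$ be the polynomial $\big(P(\xi_1,\xi_2)-P(\xi_1,\xi_2-\ell)\big)/\ell$. Then for $z\in V\setminus\Sigma$*
$$K(z,\cdot)=\frac1{2\pi i}(\Omega_z-\mathcal H\Omega_z),\qquad \Omega_z=\frac{Q(\xi,z)\,d\xi_1}{(\xi_1-z_1)P_{\xi_2}(\xi)}.$$

*ii) If $\Phi\in L^{\tilde p}_{0,1}(\tilde V)$ with $\tilde p>2$, or $\Phi\in L^p_{0,1}(V)$ with $1<p<2$, then*
$$\Phi=\bar\partial R\Phi+\mathcal H\Phi,\qquad R\Phi(\infty_1)=0.\tag{1.4}$$

*iii) For $1<p<2$ and $1/p^*=1/p-1/2$,*
$$|R\Phi(\infty_l)|+\|R\Phi-R\Phi(\infty_l)\|_{L^{p^*}(V_0\cup V_l)}\le C\|\Phi\|_{L^p(V)}.$$

*Remark 1.* A holomorphic function in $L^{p^*}(V)+L^\infty(V)$ is constant. Hence $R$ is the operator of [He, Proposition 1], and i) makes all of it explicit. Part iii) is not needed later.

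*Proof.* i) The form $d\xi_1/P_{\xi_2}$ is holomorphic on $V$, and $Q(z,z)=P_{z_2}(z)$. So $\Omega_z$ has a simple pole with residue $1$ at $z$.

On $V$ we have $\ell Q=-P(\xi_1,z_2+\alpha(\xi_1-z_1))$. This is a polynomial in $\xi_1$ of degree at most $d-1$ which vanishes at $\xi_1=z_1$. Thus $\Omega_z$ is regular at the other points over $z_1$, where $\ell\ne0$.

Near infinity, $|P_{\xi_2}|\asymp|\xi_1|^{d-1}$ by transversality. For $l\ne1$ we have $|\ell|\asymp|\xi_1|$ near $\infty_l$, so $\Omega_z$ is regular there. At $\infty_1$ its pole is at most simple, because $\deg Q\le d-1$, and the residue must be $-1$. Therefore $2\pi iK(z,\cdot)-\Omega_z$ is holomorphic on $\tilde V$. By (1.2) it equals $-\mathcal H\Omega_z$.

ii) For smooth $\Phi=\bar\partial w+\mathcal H\Phi$, (1.2) gives $R\Phi=w-w(\infty_1)$, and (1.4) follows. The operator with kernel $\partial_\xi G(z,\xi)/2\pi i$ is bounded on $L^1(\tilde V)$. By density it solves the same $\bar\partial$-equation for every integrable $\Phi$. Under either hypothesis, (1.1) and Hölder's inequality show that $\Phi$ and $\partial_\xi G(\infty_l,\cdot)\wedge\Phi$ are integrable on $\tilde V$. So $R\Phi$ differs from that solution by a finite constant.

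iii) The same application of Hölder's inequality bounds $R\Phi(\infty_l)$. The Fubini–Study distance satisfies $[z,\xi]\ge c|z-\xi|/(\langle z\rangle\langle\xi\rangle)$. With (1.1) and (1.3) this gives
$$|K(z,\xi)-K(\infty_l,\xi)|\le C/|z-\xi|,\qquad z\in V_0\cup V_l .$$
The area of $V$ in any ball of radius $r$ is at most $Cr^2$, so this kernel is uniformly in weak $L^2$ in each variable. Such a kernel maps $L^p$ to $L^{p^*}$ [Fol, Theorem 6.36]. ∎

## §2. Solution of $\bar\partial f=\varphi$

Fix $\tilde p\in(2,\infty)$. Let $\tilde W^{1,\tilde p}_{1,0}(V)$ be the space of $(1,0)$-forms with finite norm
$$\|f\|=\|f\|_{L^\infty(V)}+\|\bar\partial f\|_{L^{\tilde p}(V)}.$$
Suppose $f=Fdz_1$ belongs to it and $\operatorname{supp}\bar\partial f\subset V_0$. Then $F$ is bounded and holomorphic on each $V_l$, and we put $b_l=F(\infty_l)$.

**Proposition 2.** *Let $\varphi\in L^{\tilde p}_{1,1}(V)$ be supported in $V_0$, and put*
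$$f(\xi)=\hat R\varphi(\xi)=\int_{\zeta\in V_0}\varphi(\zeta)K(\zeta,\xi).$$
*Then $\bar\partial f=\varphi$ on $V$, $\|f\|\le C\|\varphi\|_{L^{\tilde p}}$, and $b_1=\dots=b_d=0$.*

*Proof.* The equation follows from (1.2). By (1.3) and Hölder's inequality, $|f(\xi)|_\sim\le C\langle\xi\rangle\|\varphi\|_{L^{\tilde p}}$. By (1.1) this means $|f(\xi)|\le C\langle\xi\rangle^{-1}\|\varphi\|_{L^{\tilde p}}$. ∎

*Remark 2.* The solution chosen in [He] differs from this one by a bounded holomorphic form on $V$, and only $b_1=0$ is imposed on it. It is covered by the Supplement in §3.

## §3. Solution of $(\partial+\lambda dz_1)u=f-\mathcal H_\lambda f$ and its estimates

For $\lambda\ne0$ put
$$R_\lambda f(z)=e_{-\lambda}(z)\int_\xi\overline{K(z,\xi)}\wedge e_\lambda(\xi)f(\xi),\qquad \mathcal H_\lambda f=e_{-\lambda}\mathcal H(e_\lambda f).$$
The integrals are limits, as $r\to\infty$, of integrals over $\{|\xi_1|<r\}$. Put also
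$$m(z)=\min\big(|\lambda|^{-1/2},(|\lambda|\rho(z))^{-1}\big).$$

**Proposition 3.** *Let $f\in\tilde W^{1,\tilde p}_{1,0}(V)$, with $\operatorname{supp}\bar\partial f\subset V_0$ and all $b_l=0$. Then $u=R_\lambda f$ and $\mathcal H_\lambda f$ exist, and:*

*i) $D_\lambda u=f-\mathcal H_\lambda f$.*

*ii) On $V$,*
$$|u|\le Cm\|f\|,\qquad|\partial u|\le C\|f\|,\qquad|\mathcal H_\lambda f|\le\frac{C\|f\|}{(1+|\lambda|)\langle z\rangle^2}.$$

*iii) There are constants $\gamma_1=0,\gamma_2,\dots,\gamma_d$ such that on $V_l$*
$$|\lambda|\,|u-\gamma_le_{-\lambda}|+|\partial(u-\gamma_le_{-\lambda})|\le C\|f\|/\langle z\rangle .$$

We begin with the local solutions. Put
$$A(s)=2e^{-s^2}\operatorname{Re}\int_0^se^{\tau^2}d\tau,\qquad B(s)=2e^{-s}\operatorname{Re}\int_{-\infty}^se^\tau\frac{d\tau}\tau .$$
The function $B$ is single-valued on $\mathbb C\setminus\{0\}$, since the period $2\pi i$ is imaginary.

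**Lemma 3.1.** *On a small neighborhood of a point of $\tilde V$, independent of $\lambda$, define $\theta$ and $W$ as follows.*

| point | $\theta$ | $W$ |
|---|---|---|
| in $V\setminus\Sigma$ | $dz_1$ | $(1-e_{-\lambda})/\lambda$ |
| in $\Sigma$, with $z_1=\mathrm{const}+t^2$ | $dt$ | $\lambda^{-1/2}A(\lambda^{1/2}t)$ |
| $\infty_l$ | $dz_1/z_1$ | $B(\lambda z_1)$ |

*Then*
$$D_\lambda W=\theta,\qquad |W|\le Cm,\qquad |W|\le\frac C{|\lambda|\rho\langle z\rangle}.$$

*Proof.* For holomorphic $H$ we have $\partial_s(2\operatorname{Re}H)=H'$. Hence $(\partial_s+2s)A=1$ and $(\partial_s+1)B=1/s$. Together with $D_\lambda e_{-\lambda}=0$, this gives the three equations.

In the first row $|W|\le C\min(1,|\lambda|^{-1})$, which implies both bounds. In the other rows they follow from
$$|A(s)|\le C\min(1,|s|^{-1}),\qquad |B(s)|\le C\log(1+|s|^{-1})\le C\min(|s|^{-1/2},|s|^{-1}).\tag{3.1}$$

To prove (3.1), let $L_\sigma$ be the ray $\tau=\sigma+xe^{\pm3\pi i/4}$, $x\ge0$. The sign is that of $\operatorname{Im}\sigma$, and either sign will do if $\sigma$ is real. On this ray $|e^{\tau-\sigma}|=e^{-x/\sqrt2}$ and $|\tau|\ge(|\sigma|+x)/3$.

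In $B$ we may integrate from infinity along $L_s$, since this changes the integral by a multiple of $2\pi i$. In $A$ we may integrate from infinity along the square root of $L_{s^2}$ that ends at $s$. This changes the integral by $\int_0^{\pm i\infty}e^{\tau^2}d\tau$, which is also imaginary. Therefore
$$|A(s)|\le C\int_0^\infty\frac{e^{-x/\sqrt2}\,dx}{(|s|^2+x)^{1/2}},\qquad |B(s)|\le C\int_0^\infty\frac{e^{-x/\sqrt2}\,dx}{|s|+x},$$
and (3.1) follows. ∎

*Proof of Proposition 3.* Let $\|f\|=1$. Cover $\tilde V$ by finitely many neighborhoods from Lemma 3.1, and fix a subordinate smooth partition of unity $\{\chi_k\}$. Write $\chi_kf=a_k\theta_k$ and $\psi=\sum|\partial a_k|_\sim$. Then
$$|a_k|\le C,\qquad\|\psi\|_{L^{\tilde p}(\tilde V)}\le C .$$
In a finite chart this is the interior Calderón–Zygmund estimate, which bounds $\|\partial a\|_{L^{\tilde p}}$ on a disc by $C(\|a\|_{L^\infty}+\|\bar\partial a\|_{L^{\tilde p}})$ on a larger disc [V, Ch. I]. At infinity $a_k=\chi_kz_1F$, and $z_1F$ is holomorphic and bounded by the Schwarz lemma.

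Put
$$w=\sum a_kW_k,\qquad h=\sum W_k\,\partial a_k .\tag{3.2}$$
By the lemma, $D_\lambda w=f+h$ and
$$|w|\le Cm,\qquad |h|_\sim\le Cm\psi,\tag{3.3}$$
$$|w|\le\frac C{|\lambda|\rho\langle z\rangle},\qquad |h|_\sim\le\frac{C\psi}{|\lambda|\rho\langle z\rangle}.\tag{3.4}$$

Apply Stokes' formula on $\{|\xi_1|<r\}$ to $e_\lambda w\,\overline{K(z,\cdot)}$ and to $e_\lambda w\,\bar\omega_j$. The boundary integrals tend to zero, because $w\to0$ at infinity and $K(z,\cdot)$ has at most simple poles. By (1.2) we get $R_\lambda D_\lambda w=w$ and $\mathcal H_\lambda D_\lambda w=0$. Since $h\in L^{\tilde p}(\tilde V)$, the required limits exist, and
$$\boxed{\,u=w-R_\lambda h,\qquad \mathcal H_\lambda f=-\mathcal H_\lambda h.\,}\tag{3.5}$$

i) The conjugate of (1.4) gives $D_\lambda R_\lambda h=h-\mathcal H_\lambda h$. Now apply $D_\lambda$ to (3.5).

ii) The function $1/m=\max(|\lambda|^{1/2},|\lambda|\rho)$ is $|\lambda|$-Lipschitz, and $|\lambda|m\le1/\rho$. Hence
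$$\frac{m(\xi)}{[z,\xi]}\le m(z)\Big(\frac1{[z,\xi]}+\frac1{\rho(\xi)}\Big).$$
Since $\tilde p>2$, Hölder's inequality gives
$$\int_{\tilde V}\Big(\frac1{[z,\xi]}+\frac1{\rho(\xi)}\Big)\psi(\xi)\,\mu(\xi)\le C\qquad\text{for all }z\in\tilde V.\tag{3.6}$$
With (1.3) and (3.3) we obtain $|R_\lambda h(z)|\le C(m(z)+m(\infty_1))\le Cm(z)$. This proves the bound for $u$.

We have $\|f\|_{L^1(\tilde V)}\le C$, while $\|h\|_{L^1(\tilde V)}\le C/|\lambda|$ by (3.4) and (3.6). The bound for $\mathcal H_\lambda f$ follows from (3.5) and (1.1).

Finally, i) shows that for every constant $\gamma$
$$\partial(u-\gamma e_{-\lambda})=f-\mathcal H_\lambda f-\lambda(u-\gamma e_{-\lambda})\,dz_1.\tag{3.7}$$
Taking $\gamma=0$ and using $|dz_1|\le C\rho$, we get the bound for $\partial u$.

iii) Put $\gamma_l=-\int\overline{K(\infty_l,\cdot)}\wedge e_\lambda h$, so that $\gamma_1=0$. For $z\in V_l$, (3.5), (3.4), (1.3) and (1.1) give
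$$|u-\gamma_le_{-\lambda}|(z)\le|w(z)|+\frac C{|\lambda|\langle z\rangle}\int_{\tilde V}\frac{\psi(\xi)\,\mu(\xi)}{[z,\xi]\,\rho(\xi)} .$$
Here $[z,\xi]+\rho(\xi)\ge\rho(z)\ge c$, so the integral is bounded by (3.6). Thus $|u-\gamma_le_{-\lambda}|\le C/(|\lambda|\langle z\rangle)$. The derivative is estimated by (3.7), since $|f|\le C/\langle z\rangle$. ∎

**Supplement.** *a) Suppose only that $b_1=0$. Then i) holds, and $u=b_l/\lambda+\gamma_le_{-\lambda}+o(1)$ at $\infty_l$. For $|\lambda|\ge1$, ii) holds, and iii) holds with $u-b_l/\lambda$ in place of $u$.*

*b) Let $f=\hat R\delta_\zeta=K(\zeta,\cdot)$ with $\zeta\in V\setminus\Sigma$, and replace $\|f\|$ by a constant depending on $\zeta$. Then i) and the bound for $\mathcal H_\lambda f$ hold on $V$. The other bounds hold outside a small fixed neighborhood of $\zeta$. Inside it,*
$$|u|\le C_\zeta\Big(m+\log\Big(1+\frac1{|\lambda||z-\zeta|}\Big)\Big),\qquad|\partial u|\le \frac{C_\zeta}{|z-\zeta|}.$$

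*Proof.* We split off one term $a\theta$ from $f$, decompose the remainder as before, and add $aW$ and $W\partial a$ to the sums (3.2).

a) Take $\theta=dz_1$, $W=1/\lambda$ and $a=\beta=\sum b_l\beta_l$. Here $\beta_l$ is a fixed smooth cutoff supported in $V_l$ and equal to $1$ near $\infty_l$. The boundary integrals still tend to zero, because $K(z,\cdot)$ is regular at $\infty_l$ for $l\ne1$. The new term of $h$ satisfies (3.4), and it satisfies (3.3) when $|\lambda|\ge1$.

b) Take $\theta=dz_1/(z_1-\zeta_1)$ and $W=B(\lambda(z_1-\zeta_1))$. Let $a$ be a cutoff with small support, equal to $1/2\pi i$ near $\zeta$. By (3.1), the new term of $h$ satisfies (3.3) and (3.4). The logarithmic singularity of $W$ contributes nothing to Stokes' formula.

In both cases (3.5) and (3.7) remain valid. The assertions follow as before, with the new term $aW$ of $w$ kept explicit. ∎

*Remark 3.* The function $R_\lambda f$ is the only bounded solution of i) that tends to zero at $\infty_1$. Indeed, $e_\lambda$ times the difference of two such solutions is bounded and antiholomorphic, hence zero. So $R_\lambda$ is the operator of [He].

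*Remark 4.* For $V=\mathbb C$, the function in b) is $B(\lambda(z-\zeta))/2\pi i$. Its $L^{2+\varepsilon}$ norm is proportional to $|\lambda|^{-2/(2+\varepsilon)}$. Thus the rate $\min(|\lambda|^{-1/2},|\lambda|^{-1})$ stated for point masses in the supplements of [He] cannot be kept either, and b) takes its place.

## §4. The Faddeev type Green function and necessity of the corrections

**Proposition 4.** *Let $\varphi\in L^{\tilde p}_{1,1}(V)$ be supported in $V_0$, let $\lambda\ne0$, and put $u=R_\lambda\hat R\varphi$. Then:*

*i) $\bar\partial(\partial+\lambda dz_1)u=\varphi-\bar\lambda\,d\bar z_1\wedge\mathcal H_\lambda(\hat R\varphi)$ on $V$.*

*ii) The estimates (0.1) and (0.2) hold, and $|\gamma_l|\le C\min(|\lambda|^{-1/2},|\lambda|^{-1})\|\varphi\|_{L^{\tilde p}}$.*

*iii) $u(z)=\int_\zeta g_\lambda(z,\zeta)\varphi(\zeta)$, where the Faddeev type Green function is*
$$g_\lambda(z,\zeta)=e_{-\lambda}(z)\int_\xi e_\lambda(\xi)\,\overline{K(z,\xi)}\wedge K(\zeta,\xi).$$

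*Remark 5.* In [He] the last term of i) is printed with a plus sign. The minus sign is the one that follows from Proposition 3 i) of that paper.

*Proof.* Take $f=\hat R\varphi$ in Proposition 3. Applying $\bar\partial$ to its statement i), and using $\bar\partial e_{-\lambda}=\bar\lambda e_{-\lambda}d\bar z_1$, gives i).

The estimates (0.1) and (0.2) follow from Propositions 2 and 3, since $\langle z\rangle^{-1}\in L^{\tilde p}(V)$. Letting $z\to\infty_l$ in (0.1) bounds $\gamma_l$.

For iii), apply Fubini's theorem on $\{|\xi_1|<r\}$ and let $r\to\infty$. By the Supplement, the integral defining $g_\lambda(z,\zeta_0)$ converges at infinity for a fixed $\zeta_0\in V_0\setminus\Sigma$. It then converges at infinity uniformly in $\zeta\in V_0$, because $|K(\zeta,\cdot)-K(\zeta_0,\cdot)|_\sim$ is uniformly bounded there by (1.3). ∎

The construction is now complete. The last proposition serves only to justify the differences between (0.1), (0.2) and (0.3).

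**Proposition 5.** *Let $d\ge2$. There is a smooth $\varphi$, supported in $V_0$, with the following properties. Let $f$ be any bounded solution of $\bar\partial f=\varphi$ with $b_1=0$, and put $u=R_\lambda f$.*

*i) If some $b_l\ne0$, then $\|u\|_{L^\infty}\ge|b_l|/|\lambda|$ for all $\lambda\neq0$. If all $b_l=0$, then*
$$\liminf_{\lambda\to\infty}|\lambda|^{1/2}\|u\|_{L^\infty}>0.$$

*ii) For some $\lambda\ne0$ one has $\partial u\notin L^{\tilde p}(V_2)$.*

*Thus both inequalities in (0.3) fail.*

*Proof.* Write $K(\infty_2,\cdot)=k\,dz_1$. This is a nonzero holomorphic form on $V$. Choose a disc $\Delta\subset\{|x|<r_0\}$ over which $z_1$ is unramified and $k$ has no zeros. Let $\varphi$ be smooth, with compact support in one sheet over $\Delta$, and such that $\int k\varphi\ne0$.

i) The first assertion follows from part a) of the Supplement, since $e_{-\lambda}$ takes both values $\pm1$ arbitrarily near $\infty_l$.

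Now let all $b_l=0$. The form $f$ is holomorphic near $\Sigma$. If it vanished on $\Sigma$, then $F=f/dz_1$ would be smooth on $\tilde V$, and (1.2) would give
$$\int k\varphi=\int\bar\partial F\wedge K(\infty_2,\cdot)=b_1-b_2=0 .$$
Hence at some point of $\Sigma$ we have $z_1=\mathrm{const}+t^2$ and $f=a(t)\,dt$ with $a(0)\ne0$. By Proposition 3, near this point
$$\partial_tu+2\lambda tu=a(t)+O(|\lambda|^{-1}).$$
Integrate this against $|\lambda|\chi(|\lambda|^{1/2}t)$, where $\chi$ is a test function with integral one. We get $|a(0)|\le C|\lambda|^{1/2}\|u\|_{L^\infty}+o(1)$ as $\lambda\to\infty$.

ii) By (3.7) and the Supplement, $|\partial u/dz_1|\to|\lambda\gamma_2|$ at $\infty_2$. It therefore suffices to show that $\gamma_2(\lambda)\not\equiv0$.

With $\beta$ as in the Supplement, put
$$S(x)=\sum_{z_1=x}\bar k\,(F-\beta),\qquad T(x)=\sum_{z_1=x}\bar k\,\frac{\partial\beta}{\partial z_1},$$
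where the sums run over the points of $V$ above $x$. The function $S$ is $O(|x-x_0|^{-1})$ at each branch value $x_0$, and $O(|x|^{-2})$ at infinity. So $S\in L^{3/2}(\mathbb C)$. The function $T$ is smooth, has compact support, and vanishes on $\Delta$.

The definition of $\gamma_2$ and Stokes' formula give
$$\gamma_2(\lambda)=\lim_{r\to\infty}\int_{|x|<r}e^{\lambda x-\bar\lambda\bar x}\big(S-\lambda^{-1}T\big)\,d\bar x\wedge dx .$$
By the Hausdorff–Young inequality, such limits agree almost everywhere with the Fourier transforms of $S$ and $T$. If $\gamma_2\equiv0$, it follows that $\partial_xS+T=0$. Then $S$ is antiholomorphic on $\Delta$.

On every sheet over $\Delta$ except the one carrying $\varphi$, the function $F$ is holomorphic. Since $k\neq0$, it must be real analytic on the remaining sheet too. So $\varphi$ is real analytic there and has compact support. This forces $\varphi=0$, a contradiction. ∎
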